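# The Dehaye–Han multiset hook length formula by polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the multiset hook length formula of Dehaye and Han, including its bijection and size formula. The bead set of a partition differs from its translate by $k\ge 0$ in exactly $2n_k+k$ places, where $n_k$ is the number of hooks of length $k$. The formula follows from this count and the polarization identity. In a separate section we deduce the Dehaye–Han sine formula without assuming the Macdonald identities.

## 1. The theorem

Let $\mathcal H(\lambda)$ be the multiset of hook lengths of a partition $\lambda$. Let $n_k$ be the multiplicity of $k$ in $\mathcal H(\lambda)$, so that $n_k=0$ for $k\le0$. Fix an integer $t\ge1$. The partition is a *$t$-core* if none of its hook lengths is divisible by $t$.

Put $\mathbb Z'=\mathbb Z+\frac{t+1}2$. A *$V_t$-coding* is a sequence $v_0>\dots>v_{t-1}$ of elements of $\mathbb Z'$ that are pairwise incongruent modulo $t$ and have sum $0$.

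**Theorem 1** (Dehaye–Han [DH, Theorem 1]). *There is a bijection $\phi_t:\lambda\mapsto(v_0,\dots,v_{t-1})$ from $t$-cores onto $V_t$-codings such that*

$$|\lambda|=\frac1{2t}\sum_{i=0}^{t-1}v_i^2-\frac{t^2-1}{24},\tag{1}$$

*and such that, for every function $\tau$ from $\mathbb Z$ to a field,*

$$\prod_{h\in\mathcal H(\lambda)}\frac{\tau(h-t)\,\tau(h+t)}{\tau(h)^2}
=\prod_{i=1}^{t-1}\frac{\tau(-i)^{\beta_i}}{\tau(i)^{\beta_i+t-i}}\prod_{0\le i<j\le t-1}\tau(v_i-v_j),\tag{2}$$

*where $\beta_i=n_{t-i}$.*

We prove (2) with denominators cleared, and in that form $\tau$ may have zeros.

The arXiv version of [DH] prints the congruence condition for $v_i-i$ instead of $v_i$. This is a misprint, since for $t=2$ no sequence would satisfy it. Our map $\phi_t$ is the one constructed in [DH].

### Previous work

The parametrization of $t$-cores by lattice points, with a quadratic size formula, is due to Garvan, Kim and Stanton [GKS]. Han [H] used it to prove Theorem 1 for odd $t$ and $\tau(k)=k$. This was the key step in his proof of the Nekrasov–Okounkov formula [NO].

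Dehaye and Han proved the general case with an infinite two-dimensional "exploded tableau" built from $\lambda$ and its conjugate. They compare translates of three regions of the tableau, fold one boundary region onto another, and evaluate what remains by a row and column count. They quote the relation $\sum v_i=0$ from [GKS].

Wahiche [W1] treated the formula using binary words and extended it to the other infinite affine types. His method, outlined in [W2], is an induction that removes the largest hook and telescopes products along residue classes. Lecouvey and Wahiche [LW] relate hook lengths of cores to inversion sets in affine Weyl groups.

### What is new

The theorems are those of [DH]. The contribution is the proof of (2), which consists of one count (Lemma 2) and one use of polarization. It needs no tableau, conjugate partition, induction or Weyl group. Section 2 is the whole proof of Theorem 1 and relies on no outside result.

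Bead sets are classical [JK, §2.7], and translation by $t$ already appears in [DH]. Lemma 2 restates the known fact that a partition has $k$ more addable than removable rim hooks of length $k$ (see Bessenrodt [B]). The simplification comes from reading this fact as a formula for a squared distance. One formula then covers shifts of both signs, so the boundary regions of [DH] never arise.

Section 3, which is not needed for Theorem 1, removes the Macdonald identities as an input to the main application in [DH].

## 2. Proof of Theorem 1

### Beads

A *bead set* is a subset $W\subset\mathbb Z'$ that is bounded above and contains all sufficiently negative elements of $\mathbb Z'$. List its elements as $w_1>w_2>\cdots$. The sequence $w_i+i$ is weakly decreasing and eventually constant. Hence

$$w_i=\lambda_i-i+\tfrac{t+1}2+c$$

for a unique partition $\lambda$ and integer $c$. Every pair $(\lambda,c)$ occurs.

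Walk along the boundary of the diagram of $\lambda$, extended along both axes, from southwest to northeast. Label the steps by consecutive elements of $\mathbb Z'$ so that the vertical step ending row $i$ has label $w_i$. A cell corresponds to a horizontal step (its column) and a later vertical step (its row). The two labels differ by arm $+$ leg $+\,1$, which is the hook length. Thus the hook lengths in row $i$ are the positive differences $w_i-g$ with $g\in\mathbb Z'\setminus W$, and

$$n_k=|W\setminus(W+k)|\qquad(k\ge0).\tag{3}$$

### The bijection and the size formula

By (3), $n_t=0$ if and only if $W-t\subset W$. This inclusion implies $W-mt\subset W$ for all $m\ge1$, so it characterizes $t$-cores.

The bead sets with $W-t\subset W$ are exactly the sets

$$W=\bigcup_{v\in V}\{v,\ v-t,\ v-2t,\dots\},$$

where $V\subset\mathbb Z'$ has one element in each class modulo $t$. We recover $V$ from $W=V\sqcup(W-t)$. So these sets $V$ correspond bijectively to pairs $(\lambda,c)$ with $\lambda$ a $t$-core.

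Let $N$ be at least the number of parts of $\lambda$. For $i>N$ we have $w_i-t=w_{i+t}$. Deleting these elements from both sides of $W=V\sqcup(W-t)$ leaves

$$\{w_1,\dots,w_{N+t}\}=V\sqcup\{w_1-t,\dots,w_N-t\}.\tag{4}$$

Summing the elements in (4) gives

$$\sum_{v\in V}v=Nt+\sum_{i=N+1}^{N+t}w_i=tc.$$

Thus $V$ has sum $0$ exactly when $c=0$. Taking $c=0$ and listing $V$ in decreasing order defines the bijection $\phi_t$.

Summing the squares in (4), with $c=0$, gives

$$\sum_{v\in V}v^2=\sum_{i=1}^N(2tw_i-t^2)+\sum_{i=N+1}^{N+t}w_i^2=2t|\lambda|+C,$$

where $C$ depends only on $N$ and $t$. Apply this, with the same $N$, to the empty partition. Its coding is $\rho=(\frac{t-1}2,\frac{t-3}2,\dots,\frac{1-t}2)$, so $C=\sum\rho_i^2=t(t^2-1)/12$. This proves (1).

### The hook formula

Let $D(k)$ be the size of the symmetric difference of $W$ and $W+k$.

**Lemma 2.** *For every integer $k$, we have $D(k)=2n_{|k|}+|k|$.*

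*Proof.* Translation gives $D(-k)=D(k)$, so let $k\ge0$. Below a sufficiently low cutoff the two sets agree, and above it $W+k$ has exactly $k$ more elements than $W$. Since $|W\setminus(W+k)|=n_k$ by (3), we get $|(W+k)\setminus W|=n_k+k$. ∎

For $k\ge1$, let $m_k=|V\cap(V+k)|$. This is the number of pairs $i<j$ with $v_i-v_j=k$.

Let $a,b,a',b'$ be the indicator functions of $W$, $W-t$, $W+k$, $W+k-t$, respectively. Then $a-b$ and $a'-b'$ are the indicator functions of $V$ and $V+k$. Sum the polarization identity

$$2(a-b)(a'-b')=(b-a')^2+(a-b')^2-(a-a')^2-(b-b')^2$$

over $\mathbb Z'$. Every term has finite support, and we obtain

$$2m_k=D(k+t)+D(k-t)-2D(k).$$

By Lemma 2, this says

$$2n_k+m_k=n_{k+t}+n_{|k-t|}+\max(t-k,0)\qquad(k\ge1).\tag{5}$$

Now cross-multiply (2) and count the occurrences of $\tau(k)$ on each side.

| Range of $k$ | Left side | Right side |
|---|---|---|
| $k\ge t$ | $n_{k+t}+n_{k-t}$ | $2n_k+m_k$ |
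| $0<k<t$ | $n_{k+t}+n_{t-k}+t-k$ | $2n_k+m_k$ |
| $-t<k<0$ | $n_{k+t}$ | $\beta_{-k}$ |
| $k=0$ or $k\le-t$ | $n_{k+t}$ | $0$ |

The counts in the first two rows agree by (5). Those in the third agree by the definition of $\beta$. In the last row $n_{k+t}=0$, because $\lambda$ is a $t$-core and hook lengths are positive. This proves Theorem 1. ∎

**Example.** The running example of [DH] is $\lambda=(8,4,3,2,2,1)$ with $t=5$ and coding $(10,3,1,-6,-8)$. Here $n_2=2$, $n_3=3$, $n_7=0$ and $m_2=2$. For $k=2$, identity (5) reads $4+2=0+3+3$.

**Remark.** The proof of (5) uses the core hypothesis only to identify $\varepsilon=a-b$ with the indicator function of $V$. So (5) holds for every partition if $m_k$ is defined as $\sum_x\varepsilon(x)\varepsilon(x-k)$.

## 3. The sine formula without the Macdonald identities

Let $\mathcal H_r(\lambda)$ be the multiset of hook lengths of $\lambda$ that are divisible by $r$.

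**Theorem 3** ([DH, Theorem 2]). *Let $r$ be a positive integer, $s\in\mathbb C$ and $z\in\mathbb C\setminus\pi\mathbb Q$. Then, as power series in $q$,*

$$\sum_\lambda q^{|\lambda|}\prod_{h\in\mathcal H_r(\lambda)}\Bigl(1-\frac{\sin^2sz}{\sin^2hz}\Bigr)
=\exp\sum_{k\ge1}\Bigl(\frac{q^k}{k(1-q^k)}-\frac{rq^{rk}}{k(1-q^{rk})}\,\frac{\sin^2 skz}{\sin^2 rkz}\Bigr).\tag{6}$$

The condition on $z$ only keeps the denominators nonzero. The coefficients are meromorphic in $z$, so the identity extends wherever they are defined. At $z=0$ and $r=1$ it is the Nekrasov–Okounkov formula.

The case $r=1$ was obtained with the topological vertex in [INRS]. It also follows from the two-parameter formulas of [RW] and [CRV], proved with Macdonald polynomials and vertex operators. Dehaye and Han deduce it from Theorem 1, the type $A$ Macdonald identity [M], and polynomial interpolation.

We keep their interpolation. In place of the Macdonald identity we use the standard functional equation argument (compare [M, S]), which leaves an unknown factor $K_t(q)$. The new observation is that the interpolation itself forces $K_t=1$.

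Write $L(s,z)$ and $R(s,z)$ for the left and right sides of (6) when $r=1$. Put $y^\alpha=e^{2\sqrt{-1}\,\alpha z}$.

**Lemma 4.** *For each integer $t\ge1$ there is a power series $K_t(q)$, independent of $z$, such that $R(t,z)=K_t(q)L(t,z)$.*

*Proof.* For $v\in(\mathbb Z')^t$, let $A_v=\det(x_i^{v_j})_{0\le i,j<t}$. Define

$$\theta(X)=(X^{1/2}-X^{-1/2})\prod_{m\ge1}(1-q^mX)(1-q^m/X),$$

$$G=\prod_{m\ge1}(1-q^m)^{t-1}\prod_{0\le i<j<t}\theta(x_i/x_j).$$

The function $(x_0\cdots x_{t-1})^{(t-1)/2}G$ is holomorphic for $|q|<1$ and $x_i\ne0$. So $G$ has a Laurent expansion $\sum\gamma(v)x^v$, where each $\gamma(v)$ is a power series in $q$. By homogeneity, $v$ runs over the vectors in $(\mathbb Z')^t$ with sum $0$.

Take $0<q<1$. Since $\theta(1/X)=-\theta(X)$, the function $\gamma$ is antisymmetric. Since $\theta(qX)=-q^{-1/2}X^{-1}\theta(X)$, replacing $x_0$ by $qx_0$ multiplies $G$ by $(-q^{-1/2})^{t-1}x_0^{1-t}x_1\cdots x_{t-1}$. Comparing coefficients gives

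$$\gamma(v)=(-1)^{t-1}q^{\,v_0-(t-1)/2}\,\gamma(v_0-t+1,\ v_1+1,\dots,v_{t-1}+1).\tag{7}$$

Suppose two entries of $v$ are congruent modulo $t$. Move the larger to the front and iterate (7) until the two are equal. Antisymmetry then gives $\gamma(v)=0$. It remains to find $\gamma$ on $V_t$-codings.

Let $v=\phi_t(\lambda)$ with $\lambda\neq\emptyset$, so that $v_0=w_1=\lambda_1+\frac{t-1}2$. Deleting the first row of $\lambda$ gives a $t$-core $\mu$ with bead set $(W\setminus\{v_0\})+1$. Hence the vector on the right of (7) is a rearrangement of $\phi_t(\mu)$.

Suppose the first row has $e$ hooks of length less than $t$. Then exactly $t-1-e$ beads lie strictly between $v_0-t$ and $v_0$. They all belong to $V$, because $v_0$ is the top bead. Sorting the vector therefore takes $t-1-e$ transpositions, and

$$\gamma(\phi_t(\lambda))=(-1)^eq^{\lambda_1}\gamma(\phi_t(\mu)).$$

Put $K_t=\gamma(\rho)$, and let $B(\lambda)=\sum_{i=1}^{t-1}\beta_i$ be the number of hooks of length less than $t$. Deleting the rows one at a time gives

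$$G=K_t\sum_{\lambda\ t\text{-core}}(-1)^{B(\lambda)}q^{|\lambda|}A_{\phi_t(\lambda)}.\tag{8}$$

Now divide (8) by $A_\rho=\prod_{i<j}\bigl((x_i/x_j)^{1/2}-(x_j/x_i)^{1/2}\bigr)$ and set $x_j=y^j$. The logarithm of the left side becomes

$$\sum_{k\ge1}\frac{q^k}{k(1-q^k)}\Bigl(1-\sum_{i,j=0}^{t-1}y^{k(i-j)}\Bigr).$$

The inner sum is $\sin^2tkz/\sin^2kz$, so the left side is $R(t,z)$.

For the right side, let $v=\phi_t(\lambda)$. Then

$$(-1)^{B(\lambda)}\frac{A_v}{A_\rho}
=(-1)^{B(\lambda)}\frac{\prod_{i<j}\sin\bigl((v_i-v_j)z\bigr)}{\prod_{i=1}^{t-1}(\sin iz)^{t-i}}
=\prod_{h\in\mathcal H(\lambda)}\Bigl(1-\frac{\sin^2tz}{\sin^2hz}\Bigr).$$

The first equality is Vandermonde's formula together with $\sum v_i=0$. The second is (2) with $\tau(k)=\sin kz$, for which $\tau(h-t)\tau(h+t)=\tau(h)^2-\tau(t)^2$.

A partition that is not a $t$-core has a hook of length $t$, so it contributes $0$ to $L(t,z)$. The right side is therefore $K_tL(t,z)$. ∎

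*Proof of Theorem 3.* First let $r=1$, and fix $n\ge0$. Since $L$ has constant term $1$, the coefficient of $q^n$ in $R(s,z)/L(s,z)$ has the form $Q_z(y^s)$. Here $Q_z$ is a Laurent polynomial whose coefficients do not depend on $s$. By Lemma 4,

$$Q_z(y^t)=[q^n]K_t\qquad(t=1,2,\dots).\tag{9}$$

Choose $z$ so that $y=2$, and then so that $y=3$. By (9), the sequence $t\mapsto[q^n]K_t$ is a finite linear combination of geometric sequences with ratios $2^j$, $j\in\mathbb Z$. It is also such a combination with ratios $3^j$. Geometric sequences with distinct nonzero ratios are linearly independent, and the only common ratio is $1$. So the sequence is constant.

As $n$ was arbitrary, $K_t=K_1$ for all $t$. Moreover $K_1=1$, because $L(1,z)=R(1,z)=1$.

For any $z\notin\pi\mathbb Q$, the numbers $y^t$ are distinct. Thus (9) shows that $Q_z$ is identically $1$ if $n=0$, and identically $0$ otherwise. Hence $L(s,z)=R(s,z)$ for all $s$.

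For general $r$ we argue as in [H, HJ], using the classical core–quotient bijection ([JK, §2.7]; see [WW, §4] for this formulation). It matches partitions $\lambda$ with tuples $(\kappa;\nu^1,\dots,\nu^r)$, where $\kappa$ is an $r$-core and the $\nu^j$ are partitions, so that

$$|\lambda|=|\kappa|+r\sum_j|\nu^j|,\qquad \mathcal H_r(\lambda)=\biguplus_j\{rh:h\in\mathcal H(\nu^j)\}.$$

The left side of (6) is therefore $\sum_\kappa q^{|\kappa|}$ times the $r$-th power of $L(s/r,rz)$, with $q$ replaced by $q^r$ in the latter. By the case $r=1$, it equals

$$E(q)\exp\Bigl(-\sum_{k\ge1}\frac{rq^{rk}}{k(1-q^{rk})}\,\frac{\sin^2skz}{\sin^2rkz}\Bigr)$$

for a series $E(q)$ independent of $s$. Setting $s=0$ gives

$$E(q)=\sum_\lambda q^{|\lambda|}=\exp\sum_{k\ge1}\frac{q^k}{k(1-q^k)}.$$

This proves (6). ∎

With $K_t=1$, equation (8) is the Macdonald identity of type $A_{t-1}^{(1)}$, in the form given in [W1]. That identity is thus a by-product of the argument.
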